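\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\op}[1]{\textnormal{\texttt{#1}}}
\newcommand{\Adj}{\op{adj}}
\newcommand{\Deg}{\op{deg}}
\newcommand{\Nbr}{\op{nbrhood}}
\newcommand{\Next}{\op{next\_nbr}}
\newcommand{\Dist}{\op{dist}}
\newcommand{\Spath}{\op{spath}}
\newcommand{\Succ}{\op{spath\_succ}}
\newcommand{\Chord}{\op{chord}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}

\title{Succinct Permutation Graphs with Fast Degree Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
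We show that a permutation graph on $n$ vertices can be stored within $o(n)$ bits of the information-theoretic minimum so that adjacency, next-neighbor and distance queries take constant worst-case time. For every $t\le\lg n/\lg\lg n$, another $O((n\log n)/t)$ bits give degree queries in $O(t)$ time. Hence degrees can be computed in constant time from $(1+\varepsilon)n\lg n$ bits, and in succinct space within any time bound that tends to infinity. The best previous data structures, due to Tsakalidis, Wild and Zamaraev, need either $2n\lg n$ bits or $\Theta(\log n/\log\log n)$ time for degrees.

These authors asked whether constant time and succinct space can be had together. We prove that they cannot if the data structure also reports the chords of a permutation diagram: for $t\le\lg^{1/3}n$, answering chord and degree queries with $t$ cell probes requires $n\lg n+\Omega((n\log n)/t^2)$ bits.
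\end{abstract}

\section{Introduction}

A large graph is only useful in compressed form if it can be queried without being unpacked. Succinct data structures aim for the extreme case: they answer queries from a representation whose length exceeds the information-theoretic minimum by a factor of only $1+o(1)$. The excess number of bits is the \emph{redundancy}.

This paper concerns \emph{permutation graphs} (PGs). A \emph{permutation diagram} is a set of chords that join two parallel lines and have distinct endpoints; its PG has a vertex for each chord and an edge for each crossing. We consider the following queries:
\begin{itemize}
\item $\Adj(u,v)$: decide if $\{u,v\}$ is an edge;
\item $\Deg(v)$ and $\Nbr(v)$: count, resp.\ list, the neighbors of $v$;
\item $\Next(v,u)$: return the neighbor of $v$ after $u$ (or the first one, if no $u$ is given), in a fixed order chosen by the data structure;
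\item $\Dist(u,v)$, $\Spath(u,v)$ and $\Succ(u,v)$: return the length, all vertices, resp.\ the second vertex of a shortest path from $u$ to $v$;
\item $\Chord(v)$: return the two endpoints of $v$ in a fixed diagram of the graph.
\end{itemize}
Tsakalidis, Wild and Zamaraev~\cite{TWZ} gave two succinct representations of PGs. The first is based on range counting and spends $O(\log n/\log\log n)$ time on each elementary operation. The second uses $n\lg n+(6.17+\varepsilon)n+o(n)$ bits and answers all queries but \Deg{} in optimal time (amortized for \Next). It obtains degrees by listing the neighbors, or from a table that doubles the space. The first open problem in~\cite{TWZ} asks for constant-time degrees, alongside the other queries, in succinct space.

\paragraph{Data structures.}
Theorem~\ref{thm:main} improves both representations; see Table~\ref{tab:results}. Part~(a) lowers the redundancy of the second one from about $7.61n$ to $o(n)$ bits and removes the amortization. Part~(b) adds degree queries in $O(t)$ time without slowing down any other query. It is succinct whenever $t\to\infty$, however slowly, and for constant $t$ it answers every query in optimal time using $(1+\varepsilon)n\lg n$ bits.

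\begin{table}[ht]
\caption{Space in bits and query times, up to constant factors. Here $L=\log n/\log\log n$, and $1\le t\le\lg n/\lg\lg n$ is an arbitrary integer.}
\label{tab:results}
\medskip
\resizebox{\linewidth}{!}{%
\begin{tabular}{rcccc}
\toprule
 & \cite{TWZ}, grid & \cite{TWZ}, array & Theorem~\ref{thm:main}(a) & Theorem~\ref{thm:main}(b)\\
\midrule
Redundancy & $o(n\log n)$ & $\Theta(n)$ & $o(n)$ & $\frac1t\,n\lg n+O(n\log\log n)$\\
\midrule
\Deg & $L$ & $\mathit{deg}+1$ & $\mathit{deg}+1$ & $t$\\
\Adj, \Dist, \Succ & $L$ & $1$ & $1$ & $1$\\
\Next & $(\mathit{deg}+1)L$ & $1$ (amortized) & $1$ & $1$\\
\Nbr & $(\mathit{deg}+1)L$ & $\mathit{deg}+1$ & $\mathit{deg}+1$ & $\mathit{deg}+1$\\
\Spath & $(\mathit{dist}+1)L$ & $\mathit{dist}+1$ & $\mathit{dist}+1$ & $\mathit{dist}+1$\\
\bottomrule
\end{tabular}}
\end{table}

\paragraph{Lower bound.}
Theorem~\ref{thm:lower} shows that answering \Chord{} and \Deg{} with $t\le\lg^{1/3}n$ probes costs $\Omega((n\log n)/t^2)$ bits of redundancy. The memory layout, the vertex names and the choice of diagram are unrestricted. For data structures with constant-time access to the chords, such as the array-based one in~\cite{TWZ} and the one in Theorem~\ref{thm:main}(b), this settles the open problem: \emph{succinct space is achievable if and only if the time allowed for \Deg{} is $\omega(1)$.} We do not prove a lower bound for data structures that cannot locate the chords even approximately.

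\paragraph{Further related work.}
We know of no improvement to the bounds of~\cite{TWZ} prior to this work. Acan et al.~\cite{Acan} represent circle graphs, which include PGs, succinctly with superconstant query times. In the distributed setting, Gawrychowski and Janczewski~\cite{GJ} shortened the distance labels of Bazzaro and Gavoille~\cite{BG} to $3\lg n+O(\log\log n)$ bits per vertex. Munro et al.~\cite{MRRR} store a permutation in $\lg n!+o(n)$ bits with $O(\log n/\log\log n)$ access time; we reach constant time in that space because we only have to \emph{compare} values. Redundancy lower bounds are known for evaluating a permutation and its inverse~\cite{Golynski} and for evaluation alone~\cite{AGMRS}. They do not yield Theorem~\ref{thm:lower}, since no inverse is queried here and \Chord{} by itself needs only $O(n)$ redundant bits.

Exact range counting in near-linear space takes $\Omega(\log n/\log\log n)$ time~\cite{Patrascu}. We avoid it by counting with additive error, a problem studied by Nekrich~\cite{Nekrich}, and recording the error for each of the $n$ possible degree queries. Our lower bound combines Pătrașcu's correspondence between butterfly graphs and rectangles~\cite{Patrascu} with the dense-source technique of~\cite{GLMWZ,CDGS}.

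\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation and states the known results we use. Section~\ref{sec:ds} contains the data structures and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$ and $\lg=\log_2$. For a condition $C$, we write $[C]$ for its indicator. Upper bounds are for the word RAM with $\Theta(\log n)$-bit words, and $n$ is assumed sufficiently large throughout.

\subsection{Permutation Graphs}

Given a diagram, name the vertices $1,\dots,n$ in the order of their upper endpoints. The \emph{height} $y(v)\in[n]$ is the rank of the lower endpoint of $v$, and we picture $v$ as the point $(v,y(v))$. Write $u\prec v$ if $u<v$ and $y(u)<y(v)$. Distinct vertices are adjacent exactly if they are incomparable under $\prec$. In the same way, every planar point set $P$ without repeated coordinates defines a PG $G_P$. With $\dom(x,z)=|\{u<x: y(u)<z\}|$, we have
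\begin{equation}\label{eq:deg}
\Deg(v)=(v-1)+(y(v)-1)-2\dom(v,y(v)).
\end{equation}

Let $A$ be the set of vertices that are higher than all vertices to their left, and $B$ the set of those that are lower than all vertices to their right. We call the members of $A\cup B$ \emph{extremal}. Heights increase from left to right on $A$, and also on $B$.

\subsection{Space Lower Bounds}

A permutation of $[n]$ is \emph{simple} if it maps no interval of length $2,\dots,n-1$ onto an interval.

\begin{lemma}[Simple permutations]\label{lem:simple}
\leavevmode
\begin{enumerate}
\item[(a)] There are $(e^{-2}+o(1))\,n!$ simple permutations of $[n]$~\cite{AAK}.
\item[(b)] If $y$ is simple, then every diagram of its graph induces the same pair of linear orders on the vertices, up to exchanging the two orders and up to reversing both~\cite{Gallai}; see also~\cite[Prop.~4.6]{BBFGP}.
\end{enumerate}
\end{lemma}

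Part~(b) expresses that the graph and its complement are prime, so that each has only one transitive orientation up to reversal. Thus at most four simple permutations give the same unlabeled graph. As observed in~\cite{BBFGP}, this determines the size of the set $\mathcal P_n$ of unlabeled $n$-vertex PGs up to a constant factor.

\begin{corollary}\label{cor:count}
$\lg|\mathcal P_n|=\lg n!-O(1)$.
\end{corollary}

\subsection{Succinct Data Structures}

All operations in this subsection take constant worst-case time.

\begin{lemma}[Bitvectors, \cite{RRR}]\label{lem:bv}
A bitvector of length $n$ with $k$ ones can be stored in $\lg\binom nk+o(n)$ bits with support for access, rank and select. This is $O(n)$ bits in general and $o(n)$ bits if $k=o(n)$.
\end{lemma}

\begin{lemma}[Arrays, \cite{DPT}]\label{lem:array}
An array of $n$ symbols from an alphabet of size $\sigma\le n$ can be stored in $n\lg\sigma+O(\log^2n)$ bits with support for access.
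\end{lemma}

\begin{lemma}[Trees, \cite{NS}]\label{lem:tree}
An ordered tree on $N$ nodes, numbered in preorder, can be stored in $O(N)$ bits with support for parent, depth, last child, previous sibling and level ancestor.
\end{lemma}

\begin{lemma}[Proper interval graphs, \cite{HMNWW}]\label{lem:interval}
The intersection graph of $N$ intervals, none containing another and numbered by left endpoint, can be stored in $O(N)$ bits with support for distance queries.
\end{lemma}

\begin{lemma}[Monotone hashing, \cite{BBPV}]\label{lem:mmph}
For any set of at most $n$ integers of $O(\log n)$ bits, there is a data structure of $O(n\log\log n)$ bits that maps each member of the set to its rank.
\end{lemma}

\section{Data Structures for Permutation Graphs}\label{sec:ds}

Fix a diagram of the input graph and name the vertices as above.

\begin{theorem}[Succinct PG with fast degrees]\label{thm:main}
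Every permutation graph on $n$ vertices has the following representations. All time bounds are worst case.
\begin{enumerate}
\item[(a)] One of $\lg|\mathcal P_n|+o(n)$ bits that answers \Adj, \Next, \Dist{} and \Succ{} in $O(1)$ time, $\Nbr(v)$ and $\Deg(v)$ in $O(\Deg(v)+1)$ time, and $\Spath(u,v)$ in $O(\Dist(u,v)+1)$ time.
\item[(b)] For every integer $1\le t\le\lg n/\lg\lg n$, one of $(1+1/t)\,n\lg n+O(n\log\log n)$ bits that has the query times of~(a) and also answers \Deg{} in $O(t)$ time and \Chord{} in $O(1)$ time.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. We use the parameters
\[
g=\lceil\lg^{1/8}n\rceil,\qquad q=\lceil\lg^{1/2}n\rceil,\qquad \tau=n/\lg^{1/4}n .
\]
Cut $[n]$ into \emph{blocks} of $g$ consecutive vertices; the last block may be shorter. The \emph{pattern} of a block lists the relative ranks of the heights in it. A pattern has $O(g\log g)$ bits, so a lookup table of $n^{o(1)}$ bits answers questions about it in constant time.

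\subsection{Comparing Heights}

An array of heights already exceeds our budget by about $n\lg e$ bits. We will instead store rounded heights and break ties with a short seed. The seeds combine the prime-modulus hashing of Fredman, Komlós and Szemerédi~\cite{FKS} with Spencer's scrambling families of orders~\cite{Spencer}.

\begin{lemma}[Order seeds]\label{lem:seeds}
Every sequence of at most $g$ distinct elements of $[n]$ has a seed of $\lg g!+O(\log\log n)$ bits with the following property. Given the seed, any two elements of the sequence, and a universal table of $n^{o(1)}$ bits, we can decide in constant time which of the two comes first.
\end{lemma}

\begin{proof}
Let $U=\lceil\lg^2n\rceil$. The product of the pairwise differences of the elements has at most $g^2\lg n$ prime divisors. Hence there is a prime $p\le U$ modulo which the elements are distinct.

Draw $g!\,gU$ independent random linear orders of $\{0,\dots,U-1\}$. A fixed sequence of at most $g$ distinct residues is increasing in none of them with probability at most $e^{-gU}$. There are at most $(U+1)^g<e^{gU}$ such sequences, so some choice of orders serves them all. The table holds the rank of every residue in each of these orders. The seed consists of $p$ and the number of a suitable order.
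\end{proof}

\begin{lemma}[Height oracle]\label{lem:oracle}
There is a data structure of at most $\lg n!+o(n)$ bits that can, in constant time,
\begin{enumerate}
\item[(i)] compare the heights of two vertices;
\item[(ii)] return the pattern of a block;
\item[(iii)] given $v$, return $\hat y(v)\in[n]$ with $0\le y(v)-\hat y(v)<g$, such that $y(u)-\hat y(v)$ and $y(u)-y(v)$ have the same sign for every extremal vertex $u$.
\end{enumerate}
If more than $\tau$ vertices are extremal, it uses only $\lg n!-\omega(n)$ bits.
\end{lemma}

\begin{proof}
Call a block \emph{crowded} if two of its heights differ by at most $n/2^q$. In the first two cases below the input is compressible. There we store all heights exactly, let $\hat y=y$, and write down all patterns using $O(n\log\log n)$ bits.

\emph{Case 1: more than $\tau$ vertices are extremal.}
Store the positions and the heights of $A$ and of $B$ as four bitvectors. Since heights increase on both sets, rank and select give the height of any extremal vertex. The other heights go into an array, which is addressed by rank on one more bitvector. The total is at most $n\lg n-\tau\lg n+O(n\log\log n)=\lg n!-\omega(n)$ bits.

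\emph{Case 2: Case 1 does not apply, and more than $\tau$ blocks are crowded.}
In each crowded block, choose one pair $u,v$ with close heights. Encode $y(v)$ by the offset of $u$ in the block and the difference $y(v)-y(u)$, in $\lg n-q+O(\log g)$ bits. Store all other heights verbatim in a second array, and use a bitvector to address the two arrays. The total is at most $n\lg n-\tau q+O(n\log\log n)<\lg n!$ bits.

\emph{Case 3: neither case applies.}
Partition the range of heights into intervals of length at most $g$, called \emph{buckets}, so that each extremal height forms a bucket on its own. We need $\sigma\le n/g+2\tau+1$ buckets, and a bitvector of $o(n)$ bits marks where they start. Let $h(v)\in\{0,\dots,\sigma-1\}$ be the number of the bucket containing $y(v)$. Put $\sigma'=\lceil\sigma/4^q\rceil$ and write
\[
h(v)=h_1(v)\,\sigma'+h_0(v),\qquad 0\le h_1(v)<4^q,\quad 0\le h_0(v)<\sigma'.
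\]
We store $h_1$ as a packed array of $2q$-bit fields and $h_0$ by Lemma~\ref{lem:array}. Since $g\tau=o(n)$, this takes at most
\[
n\lg(\sigma+4^q)+o(n)=n\lg(n/g)+o(n)
\]
bits. For each bucket, we store the seed of its vertices sorted by height. By Stirling's formula and $g\tau\log\log n=o(n)$, the seeds take
\[
\sigma\bigl(\lg g!+O(\log\log n)\bigr)\le n\lg g-n\lg e+o(n)
\]
bits. The two amounts add up to $\lg n!+o(n)$.

For (i), compare the bucket numbers, and consult the seed if they agree. For (iii), return the smallest height in the bucket of $v$; this bucket contains no extremal height other than possibly $y(v)$, in which case it is a singleton.

For (ii), we store the patterns of the crowded blocks and a bitvector over the blocks to find them, in $O(\tau g\log g+n/g)=o(n)$ bits. If $h_1(u)=h_1(v)$, then $|y(u)-y(v)|<\sigma'g\le n/2^q$. So in any other block the values of $h_1$ are distinct and determine the pattern. They occupy at most $2qg=o(\log n)$ consecutive bits, and one table lookup suffices.
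\end{proof}

\subsection{Adjacency and Neighborhoods}

\paragraph{Adjacency.}
An \Adj{} query is a single comparison of heights.

\paragraph{Next neighbor.}
We show how to step through the neighbors to the left of $v$, that is, the vertices $u<v$ with $y(u)>y(v)$. The neighbors to the right are symmetric and are listed afterwards.

Let $v$ lie in block $j$. Its left neighbors in that block come first and are read off the pattern. Call the highest vertex of a block its \emph{leader}, and call block $i<j$ \emph{live} if its leader is higher than $v$. All remaining left neighbors lie in live blocks, and each live block contains at least one. Within a live block, we list them by decreasing height, at the cost of one table lookup and one comparison each. It remains to get from one live block to the next in constant time.

We store the following tree by Lemma~\ref{lem:tree}, in $O(n/g)$ bits; it is the tree of Fischer and Heun~\cite{FH}, built on the leaders. The nodes are a root $0$ and the block numbers. The parent of $i$ is the nearest block to the left with a higher leader, or $0$ if there is none. The proper descendants of a block $i$ form the maximal run $i+1,i+2,\dots$ of blocks with lower leaders. Hence the nodes are numbered in preorder, and the leaders of siblings get higher from left to right.

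Declare the root live. Then the parent of a live node is live. The children of a live node $p$ with number below $j$ form a prefix of all its children, and the live children form a suffix of that prefix. The prefix is empty if $p=j-1$. If $p$ is a proper ancestor of $j-1$, the prefix ends at the child leading to $j-1$, which is a level ancestor of $j-1$. Otherwise it comprises all children of $p$.

Consider the depth-first traversal of the live nodes that visits children from right to left. View it as a sequence of events ``enter $i$'' and ``leave $i$''. By the previous paragraph, the successor of any event can be computed from that event and $v$ in constant time.

We report nodes of even depth on entering and nodes of odd depth on leaving; this is the classical prepostorder~\cite[\S7.2.1.6]{Knuth}. Two consecutive events either have the same kind and depths that differ by one, or have different kinds and equal depths. In both cases exactly one of them reports a node. The current block determines its reporting event through its depth, and the next live block is reported two events later. The first one is found in the same way from the root. So \Next{} takes constant time and keeps no state between calls. Iterating it answers \Nbr{} and \Deg{} in $O(\Deg(v)+1)$ time.

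\subsection{Distance and Shortest Paths}

We use the reduction to proper interval graphs of Bazzaro and Gavoille~\cite{BG}, which is also the basis of~\cite{TWZ}. We include a proof to show that it does not need exact heights.

Store the positions and the heights of $A$ and of $B$ as four bitvectors. In the closed neighborhood of a vertex $v$,
\begin{itemize}
\item the highest vertex $a^+(v)$ is the last $a\in A$ with $a\le v$;
\item the rightmost vertex $b^+(v)$ is the last $b\in B$ with $y(b)\le y(v)$;
\item the leftmost vertex $a^-(v)$ is the first $a\in A$ with $y(a)\ge y(v)$;
\item the lowest vertex $b^-(v)$ is the first $b\in B$ with $b\ge v$.
\end{itemize}
By Lemma~\ref{lem:oracle}(iii), we may replace $y(v)$ by $\hat y(v)$ here. Thus rank and select give all four vertices in constant time.

\paragraph{Distance.}
After testing for equality and adjacency, we may assume $u\prec v$. Let $a_i$ and $b_i$ be the highest and the rightmost vertex within distance $i$ of $u$. Then $a_0=b_0=u$ and
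\begin{equation}\label{eq:walk}
a_{i+1}=a^+(b_i),\qquad b_{i+1}=b^+(a_i).
\end{equation}
Let $z$ be a vertex closest to $u$ among those with $z\not\prec v$. Its predecessor $z'$ on a shortest path from $u$ satisfies $z'\prec v$. If $z=v$ or $v\prec z$, then $z'\prec z$, which is impossible for adjacent vertices. So $z$ is a neighbor of $v$. Conversely, no neighbor of $v$ precedes $v$ under $\prec$. Since $a_i\in A$ and $b_i\in B$ for $i\ge1$, we obtain
\begin{align*}
\Dist(u,v)&=1+\min\{i\ge1: y(a_i)\ge y(v)\text{ or }b_i\ge v\}\\
&=1+\min\{i\ge1: a_i\ge a^-(v)\text{ or }b_i\ge b^-(v)\},
\end{align*}
where $\min\emptyset=\infty$.

The map $\varphi=a^+\circ b^+$ is nondecreasing on $A$ and satisfies $\varphi(a)\ge a$ and $a_{i+2}=\varphi(a_i)$. Let $G_A$ be the intersection graph of the intervals $[a,\varphi(a)+a/(n+1)]$ for $a\in A$. None of them contains another, and $a<a'$ are adjacent exactly if $a'\le\varphi(a)$. Hence the least $j$ with $\varphi^j(a)\ge a'$ is $0$ if $a\ge a'$, and is the distance from $a$ to $a'$ in $G_A$ otherwise. We store $G_A$ by Lemma~\ref{lem:interval}. Two queries, starting from $a_1$ and from $a_2$, then give the least $i\ge1$ with $a_i\ge a^-(v)$. The condition on $b_i$ is handled by the analogous graph $G_B$ for $b^+\circ a^+$.

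\paragraph{Shortest paths.}
For $u\prec v$, the vertex $z$ above can be taken to be $a_i$ or $b_i$, and \eqref{eq:walk} reaches it in $i$ steps. So $a^+(u)$ or $b^+(u)$ follows $u$ on a shortest path. For $v\prec u$, rotating the picture by $180^\circ$ shows the same for $a^-(u)$ or $b^-(u)$. We answer \Succ{} by returning $v$ if it is adjacent to $u$, and by testing these candidates with \Dist{} otherwise. Iterating gives \Spath.

\paragraph{Space.}
The four bitvectors, $G_A$ and $G_B$ take $o(n)$ bits if at most $\tau$ vertices are extremal. Otherwise they take $O(n)$ bits, and Lemma~\ref{lem:oracle} leaves room for them. The total is at most $\lg n!+o(n)$ bits. With Corollary~\ref{cor:count}, part~(a) of Theorem~\ref{thm:main} follows.

\subsection{Degree}

By \eqref{eq:deg}, a degree is a dominance count. We approximate that count with a compressed range tree in the style of Chazelle~\cite{Chazelle}, of which we keep only sampled counters.

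\begin{lemma}[Approximate dominance counts]\label{lem:approx}
Let $1\le t\le\lg n$ be an integer, $\Delta=\lceil n^{1/t}\rceil$ and $s=\Delta\lceil\lg n\rceil^3$. There is a data structure of $O(n/\log n)$ bits that, given $x,z\in[n]$, computes in $O(t)$ time an integer $\dom'(x,z)$ with $0\le\dom(x,z)-\dom'(x,z)\le ts$.
\end{lemma}

\begin{proof}
For $i=0,\dots,t$, cut $[n]$ into \emph{slabs} of $\Delta^{t-i}$ consecutive vertices, the last one possibly shorter. A slab $S$ of level $i<t$ consists of at most $\Delta$ subslabs of level $i+1$. For every positive multiple $r\le|S|$ of $s$ and every $0\le c\le\Delta$, let $C_S(r,c)$ count how many of the $r$ lowest vertices of $S$ lie in its first $c$ subslabs. We store these counters. There are at most $(\Delta+1)n/s$ per level, so they take $O(n/\log n)$ bits in total. Their addresses can be computed arithmetically.

A query maintains a slab $S\ni x$ and a number $r$, meaning that the $r$ lowest vertices of $S$ have yet to be compared with $x$. Initially, $S=[n]$ and $r=z-1$. In each step, round $r$ down to a multiple of $s$, which discards fewer than $s$ vertices, and stop if $r=0$. Otherwise let $x$ lie in subslab $c+1$. Add $C_S(r,c)$ to the result, and continue in that subslab with $C_S(r,c+1)-C_S(r,c)$ in place of $r$. At level $t$ we have $S=\{x\}$ and stop. The result counts exactly those vertices $u<x$ with $y(u)<z$ that were not discarded, and at most $ts$ vertices were discarded.
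\end{proof}

For each vertex $v$, we store the correction
\[
\Deg(v)-\bigl((v-1)+(\hat y(v)-1)-2\dom'(v,\hat y(v))\bigr).
\]
Replacing $y(v)$ by $\hat y(v)$ changes $\dom$ by less than $g$, so the correction is at most $3g+2ts$ in absolute value. It therefore fits into a field of $(\lg n)/t+O(\log\log n)$ bits. A degree query evaluates the bracket in $O(t)$ time and adds the correction. Finally, storing $y(v)-\hat y(v)$ in $\lceil\lg g\rceil$ bits per vertex lets us return $\Chord(v)=(v,y(v))$ in constant time. This establishes part~(b), and with it Theorem~\ref{thm:main}.

\section{Lower Bound for Degree Queries}\label{sec:lower}

We now work in the deterministic cell-probe model with cells of $w=\Theta(\log n)$ bits. Given a PG, a data structure may name its vertices by $[n]$ in any way. It may also choose any diagram of the graph whose endpoints are $O(\log n)$-bit integers; \Chord{} refers to that diagram.

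\begin{theorem}[Redundancy of degree queries]\label{thm:lower}
Let $1\le t\le\lg^{1/3}n$. Every data structure for $n$-vertex permutation graphs that answers \Chord{} and \Deg{} with at most $t$ probes uses $n\lg n+\Omega((n\log n)/t^2)$ bits in the worst case.
\end{theorem}

\begin{remark}[Approximate chords]
Suppose a data structure can only estimate the ranks of the two endpoints, in constant time and up to an error of $n^{o(1)}$. Storing the errors costs $o(n\log n)$ bits and yields \Chord. So such a data structure cannot be succinct with constant-time \Deg{} either.
\end{remark}

Our hard graphs consist of a random point set, which uses up almost all of the memory, and a few extra points. The extra points make the degree of a vertex encode the weight of a path in a butterfly graph, and the location of the vertex determines the path. We first prove a lower bound for such path sums and then give the reduction.

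\subsection{Path Sums}

Let $m=\beta^D$ for integers $\beta$ and $D=800T$, where $T$ is a positive integer with $T=O(\log^{1/3}m)$. Put
\[
d=D-7,\qquad k=\beta^d=m/\beta^7,\qquad \ell=\lceil\lg m\rceil.
\]
Note that $\beta$ exceeds every fixed power of $\ell$.

Write the coordinates of the grid $\{0,\dots,m-1\}^2$ with $D$ digits in base $\beta$. An \emph{$(i,j)$-box} is obtained by fixing the $i$ leading digits of $x$ and the $j$ leading digits of $y$. Its \emph{order} is $D-i-j$. We identify a permutation with its set $P$ of $m$ grid points, and call it \emph{balanced} if every box of order $1$ contains at most $2\beta$ of them. A box of order $s\ge1$ then contains at most $2\beta^s$.

The \emph{nodes} of level $j=0,\dots,d$ are the $k$ different $(j,d-j)$-boxes. The \emph{edges} of level $j=0,\dots,d-1$ are the $(j+1,d-j)$-boxes. Such an edge leads from the node of level $j$ that contains it to the node of level $j+1$ that contains it. Nodes have order $7$ and edges have order $6$. The $d$ edges containing a grid point $z$ form the \emph{path of $z$}. It determines $d$ digits of both coordinates, so $\beta^{14}$ grid points share each path. A \emph{weighting} $W$ assigns a number in $\{0,\dots,\beta-1\}$ to every edge, and $f_W(z)$ denotes the total weight of the path of $z$.

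Let $\F$ be a family of balanced permutations. A \emph{path-sum structure} for $\F$ stores any weighting $W$ and any $P\in\F$ in $S$ cells. On query $i\in[m]$ it returns a point $z$ and the value $f_W(z)$, in such a way that the $m$ queries return the $m$ points of $P$ in some order.

\begin{lemma}[Path sums]\label{lem:path}
If $\lg|\F|\ge m\lg m-O(m)$, then every path-sum structure for $\F$ with at most $T$ probes per query satisfies $Sw\ge\lg|\F|+\Omega((m\log\beta)/T)$.
\end{lemma}

The proof applies the following standard lemma~\cite{GLMWZ,CDGS} twice, first to the memory and then to the weights.

\begin{lemma}[Dense subsets]\label{lem:dense}
Let $X\subseteq\Sigma^M$ with $|X|\ge2^{-\rho}|\Sigma|^M$, and let $\eta>0$. One can fix the values of a set $I$ of at most $\rho/\eta$ coordinates so that the set $X'$ of members of $X$ with these values has the following properties. First, $|X'|\ge|X|/|\Sigma|^{|I|}$. Second, for every set $J$ of coordinates disjoint from $I$, a uniform member of $X'$ takes any given values on $J$ with probability at most $(2^\eta/|\Sigma|)^{|J|}$.
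\end{lemma}

\begin{proof}
Choose an inclusion-maximal set $I$ on which some assignment is taken by at least a fraction $(2^\eta/|\Sigma|)^{|I|}$ of $X$; the empty set qualifies. That fraction is at most $2^\rho/|\Sigma|^{|I|}$, so $|I|\le\rho/\eta$. The first property is immediate. If $J$ violated the second, then $I\cup J$ would contradict maximality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $\rho=Sw-\lg|\F|$, and suppose that $\rho\le c\,m(\lg\beta)/T$ for a sufficiently small constant $c>0$. For fixed $W$, different $P$ have different memory contents. Hence $\rho\ge0$ and $S=\Theta(m)$.

\emph{Step 1: pinned cells.}
For each $W$, apply Lemma~\ref{lem:dense} to its $|\F|$ memory contents, with $\Sigma=\{0,1\}^w$ and $\eta=(\lg\beta)/(10T)$. We call the fixed cells \emph{pinned} for $W$. Let $\F_W$ consist of those $P$ whose memory has the fixed values. For small $c$,
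\begin{equation}\label{eq:FW}
\lg|\F_W|\ge\lg|\F|-w\rho/\eta\ge0.99\,m\lg m.
\end{equation}

Now draw $W$ uniformly, draw $P$ uniformly from $\F_W$, and execute a uniformly random sequence of $k$ distinct queries. Let $z_1,\dots,z_k$ be the points returned. The \emph{trace} $\Gamma$ records the set of probed addresses, which of them are pinned, and the contents of the pinned ones. The \emph{rest} $R$ records the query sequence and the contents of the probed cells that are not pinned. A \emph{run} is a possible value $(\gamma,r)$ of $(\Gamma,R)$. A run determines all $k$ answers.

Let $N$ be the number of possible traces; then $\lg N=O(Tk\ell)$. For fixed $W$, a trace is determined by its set of addresses. There are at most $(eS/(Tk))^{Tk}\le\beta^{8Tk}=m^{k/100}$ such sets. Writing $H$ for Shannon entropy, we get
\begin{equation}\label{eq:trace}
H(\Gamma\mid W)\le0.01\,k\lg m.
\end{equation}

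Let $\W_\gamma$ be the set of weightings that agree with $\gamma$ on which of its addresses are pinned and on the contents of these. For a run with $u$ unpinned cells, put $\nu(\gamma,r)=2^{-wu}(m-k)!/m!$. The queries are independent of the memory and $u\le Tk$, so Lemma~\ref{lem:dense} gives
\begin{equation}\label{eq:run}
\Pr[\Gamma=\gamma,\,R=r\mid W]\le\beta^{k/10}\,\nu(\gamma,r)\,[W\in\W_\gamma].
\end{equation}
We also have
\begin{equation}\label{eq:kraft}
\sum_{\text{runs }(\gamma,r)}\nu(\gamma,r)\,\Pr[W\in\W_\gamma]\le1.
\end{equation}
To see this, fix $W$, give its pinned cells their values, fill all other cells with random bits, and draw the queries. For a run with $W\in\W_\gamma$, the event that the queries and the unpinned cells of $\gamma$ agree with $r$ has probability $\nu(\gamma,r)$. On this event, the query algorithm reproduces exactly that run. So the events are disjoint, and averaging over $W$ gives~\eqref{eq:kraft}.

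\emph{Step 2: known edges.}
We split each $\W_\gamma$ into \emph{pieces} and a remainder. As long as the remainder contains at least a fraction $1/(100N)$ of all weightings, apply Lemma~\ref{lem:dense} to it, with $\Sigma=\{0,\dots,\beta-1\}$ and $\eta'=(\lg\beta)/(10d)$, and remove the resulting subset as a new piece. The edges fixed in a piece are its \emph{known} edges. Their number is at most
\[
\lg(100N)/\eta'=O(TD^2k)\le k\ell^2.
\]
By a union bound over the traces, $W$ lies in the final remainder of $\W_\Gamma$ with probability at most $0.01$.

Let $E=E(W,\Gamma)$ be the set of known edges of the piece of $\W_\Gamma$ that contains $W$, or $E=\emptyset$ if there is no such piece. Call $z_i$ \emph{fresh} if its path has an edge that is neither in $E$ nor on the path of any other $z_j$. We derive two incompatible bounds on the number of fresh points.

\emph{Step 3: many fresh points are unlikely.}
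Fix a run $(\gamma,r)$ and a piece $X$ of $\W_\gamma$. Together they determine the points, the reported sums and $E$. Suppose that at least $k/2$ points are fresh, and choose a witnessing edge for each. Let $J$ be the set of edges outside $E$ on the $k$ paths, so that $|J|\le dk$.

The weights on $E$ are constant on $X$. If the reported sums are correct, the weights of the witnesses are thus determined by the other weights on $J$. Hence at most $\beta^{|J|-k/2}$ assignments to $J$ make all sums correct. By Lemma~\ref{lem:dense}, they account for a fraction of at most $2^{\eta'dk}\beta^{-k/2}=\beta^{-0.4k}$ of $X$. For the other $W\in X$, the run cannot occur.

Sum over all runs and pieces, using \eqref{eq:run} and \eqref{eq:kraft}. The probability that $W$ lies in a piece of $\W_\Gamma$ and at least $k/2$ points are fresh is at most
\[
\sum_{(\gamma,r)}\beta^{k/10}\,\nu(\gamma,r)\,\beta^{-0.4k}\,\Pr[W\in\W_\gamma]\le\beta^{-0.3k}.
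\]
Therefore
\begin{equation}\label{eq:few}
\Pr[\text{at least $k/2$ points are fresh}]\le0.01+o(1).
\end{equation}

\emph{Step 4: most points are fresh.}
Call a node \emph{busy} if more than $\ell^4$ edges of $E$ leave it. Let $Q=Q(W,\Gamma)$ be the set of grid points whose path lies entirely in $E$ and avoids all busy nodes. A point $z_i$ that is not fresh shares an edge with another $z_j$, or lies in a busy node, or lies in $Q$. We bound the expected number of points of each kind. Given $W$ and $P$, the $z_i$ are a uniform sample from $P$ without replacement.

An edge contains at most $2\beta^6$ points of $P$. So $z_i$ shares an edge with another sample point with probability at most $2dk\beta^6/(m-1)=O(d/\beta)=o(1)$.

A node contains at most $2m/k$ points of $P$. It therefore contains $\ell$ or more sample points with probability at most $\binom k\ell(2/k)^\ell\le2^\ell/\ell!=m^{-\omega(1)}$. With probability $1-o(1)$ this happens for no node at all. Since at most $k/\ell^2$ nodes are busy, the expected number of sample points in busy nodes is $o(k)$.

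For the third kind, counting paths from level $0$ gives
\[
|Q|\le k\,\ell^{4d}\beta^{14}=m\,\beta^7\ell^{4d}\le m^{1.1}.
\]
Let $\lambda k$ be the expected number of sample points in $Q$. Given $W$ and $\Gamma$, we can describe $z_i$ by one bit for membership in $Q$, followed by its index in $Q$ or in the grid. With \eqref{eq:trace}, this gives
\[
H(z_1,\dots,z_k\mid W)\le(2.01-0.9\lambda)\,k\lg m+k.
\]
On the other hand, extend the sample to a uniformly random ordering $z_1,\dots,z_m$ of $P$. Given $W$, this sequence is exchangeable, so $H(z_{i+1}\mid z_1,\dots,z_i,W)$ is nonincreasing in $i$. By \eqref{eq:FW},
\begin{align*}
H(z_1,\dots,z_k\mid W)&\ge\frac km\,H(z_1,\dots,z_m\mid W)\\
&\ge\frac km\bigl(0.99\,m\lg m+\lg m!\bigr)=(1.99-o(1))\,k\lg m.
\end{align*}
Comparing the two bounds yields $\lambda\le0.03$.

In expectation, then, at most $0.04k$ points are not fresh. By Markov's inequality, at least $k/2$ points are fresh with probability at least $0.92$. This contradicts~\eqref{eq:few}.
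\end{proof}

\subsection{From Degrees to Path Sums}

We need a large family of permutations in which the location of a point nearly determines its degree.

\begin{lemma}[Hard family]\label{lem:family}
There are a family $\F$ of simple balanced permutations with $\lg|\F|\ge\lg m!-o(m)$ and a function $\delta$ on the grid such that, for all $P\in\F$ and $z\in P$, the degree of $z$ in $G_P$ differs from $\delta(z)$ by at most $4D\beta^2$.
\end{lemma}

\begin{proof}
There are $Dm/\beta$ boxes of order $1$. For a uniformly random permutation, the number of points in one of them is hypergeometric with mean $\beta$, and it exceeds $2\beta$ with probability at most $e^{-\beta/3}$. So almost all permutations are balanced. By Lemma~\ref{lem:simple}(a), $\Omega(m!)$ are both simple and balanced. Classify these by their point counts in all boxes of order~$1$. There are at most $(2\beta+1)^{Dm/\beta}=2^{o(m)}$ classes; let $\F$ be a largest one.

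The degree of $z=(x,y)$ is $x+y-2\,|P\cap([0,x)\times[0,y))|$. Split $[0,x)$ into intervals so that, for each $i\in[D]$, fewer than $\beta$ of them are obtained by fixing $i$ leading digits. The intervals with $i=D$ account for fewer than $\beta$ points. For $i<D$, the product of such an interval with $[0,y)$ consists of whole $(i,D-1-i)$-boxes and a part of at most one more. The counts of the whole boxes are the same for all $P\in\F$. Everything else contributes at most $2D\beta^2$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T=2t+c_0$ for a sufficiently large integer constant $c_0$. Put $D=800T$, $\beta=\lfloor n^{1/D}\rfloor-1$ and $m=\beta^D$. Then $Dm/\beta\le n-m=O(Dm/\beta)$. The family $\F$ of Lemma~\ref{lem:family} therefore has $\lg|\F|=n\lg n-O(n)$.

\emph{The graph.}
Given $W$ and $P\in\F$, we add points to $P$. For each edge $e=[x_1,x_2)\times[y_1,y_2)$ of the butterfly and all $i,j\in\{1,2\}$, place a cluster of points at distance less than $\frac12$ from $(x_i-\frac12,\,y_j-\frac12)$, keeping all coordinates distinct. The cluster has $\beta^3W(e)$ points if $i=j$, and $\beta^3(\beta-W(e))$ points otherwise. This adds $2\beta^4$ points for each of the $dm/\beta^6$ edges, which is at most $n-m$ in total. Let $G$ be the PG of the resulting point set, padded with isolated vertices to size $n$.

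Consider $z=(x,y)\in P$, and put $X_i=[x\ge x_i]$ and $Y_j=[y\ge y_j]$. The indicator that $z$ is adjacent to the points of cluster $(i,j)$ is $X_i+Y_j-2X_iY_j$. So the coefficient of $W(e)$ in the degree of $z$ is
\[
-2\beta^3(X_1-X_2)(Y_1-Y_2)=-2\beta^3\,[z\in e].
\]
With Lemma~\ref{lem:family}, we obtain a function $\delta'$, independent of $W$ and $P$, such that
\[
\bigl|\deg_G(z)-\delta'(z)+2\beta^3f_W(z)\bigr|\le4D\beta^2<\beta^3 .
\]
Hence $z$ and $\deg_G(z)$ determine the integer $f_W(z)$.

\emph{The path-sum structure.}
Store $G$ in the given data structure. The chords it assigns to the vertices in $P$ form a diagram of $G_P$. As $P$ is simple, Lemma~\ref{lem:simple}(b) shows that the ranks of their endpoints, among these $m$ chords, are the coordinates of their points, up to one of four symmetries. We store in addition
\begin{itemize}
\item a bitvector marking the names of the vertices in $P$ (Lemma~\ref{lem:bv});
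\item monotone hash functions for their upper and their lower endpoints (Lemma~\ref{lem:mmph});
\item two bits that identify the symmetry.
\end{itemize}
This takes $O(n\log\log n)$ bits. On query $i\in[m]$, select the $i$th marked name $v$. Compute its point $z$ from $\Chord(v)$, and then $f_W(z)$ from $\Deg(v)$. We have built a path-sum structure with at most $2t+c_0=T$ probes per query.

By Lemma~\ref{lem:path}, the given data structure uses at least
\[
n\lg n-O(n\log\log n)+\Omega\bigl((n\log n)/t^2\bigr)
\]
bits on some input. Since $t\le\lg^{1/3}n$, the last term dominates the middle one.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Adjacency, neighborhood and shortest-path queries on permutation graphs can be answered in optimal time with only $o(n)$ redundant bits. Degrees are more expensive. For $t\le\lg^{1/3}n$, the least redundancy with which chord and degree queries can be answered in $O(t)$ time lies between $\Omega((n\log n)/t^2)$ and $O((n\log n)/t)$. Two questions remain.
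\begin{enumerate}
\item Which exponent of $t$ is the right one?
\item Does Theorem~\ref{thm:lower} hold with \Adj{} in place of \Chord? A constant number of adjacency queries can confirm a guessed location of a vertex. Inequality~\eqref{eq:kraft}, however, relies on the location being computed and not guessed.
\end{enumerate}

\end{document}
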